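# Group-Strategyproof Facility Location in Strictly Convex Space without Translation Invariance

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the structure of all randomized, unanimous, group-strategyproof mechanisms for locating one facility in a strictly convex space of dimension at least two. Tang, Yu and Zhao proved that the translation-invariant ones are 2-dictatorial, and that this conclusion can fail without translation invariance.

We show that every such mechanism, invariant or not, has a fixed *leader* whose report selects a *partner*. The output lies on the segment between their two reports, and its centroid depends on those two reports only. We also give necessary and sufficient conditions for a mechanism of this form to be group-strategyproof. The remaining agents can affect the distribution on the segment but never its centroid, which answers a question of Tang, Yu and Zhao.

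It follows that the best approximation ratio of a group-strategyproof mechanism with $n$ agents is exactly $n/2$ for social cost, and exactly $2$ for maximum cost when $n\ge3$. The earlier lower bounds were $n/2-1$ and $2$, and both assumed translation invariance.

## 1 Introduction

In the single facility location game, $n$ agents each name a point of a normed space, and a mechanism answers with a lottery over sites for a facility. An agent pays the expected distance from her true position to the facility. The mechanism is strategyproof if lying never lowers an agent's cost. It is group-strategyproof if no joint lie strictly lowers the cost of every member of a coalition.

Deterministic mechanisms have a long history. Moulin [1980] characterized the strategyproof ones on the line by median voter schemes, and Border and Jordan [1983] obtained a multi-dimensional version. Coalitions are far more restrictive in higher dimensions. Bordes, Laffond and Le Breton [2011] showed that in Euclidean space they force a unanimous deterministic mechanism to be a dictatorship.

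Procaccia and Tennenholtz [2013] proposed judging mechanisms by how well they approximate the social cost or the maximum cost, and showed that randomization helps on the line. Randomized strategyproof mechanisms in Euclidean space have recently seen much progress. Barak [2026] obtained the ratio $4/\pi$ for social cost in the plane. Lower bounds for maximum cost were proved by Gomes et al. [2026], Hastings and Ivkov [2026], and Nguyen, Perotin and Simon [2026]. The last two approach $2$ as the dimension and the number of agents grow.

For randomized *group*-strategyproof mechanisms, the closest work, and the strongest we know of, is by Tang, Yu and Zhao [2020]. They extended the dictatorship theorem to strictly convex norms. Their main theorem says that a unanimous, group-strategyproof, *translation-invariant* mechanism is 2-dictatorial: its output always lies between the reports of two fixed agents. For translation-invariant mechanisms they deduced lower bounds of $2$ for maximum cost and $n/2-1$ for social cost, against upper bounds of $2$ and $n/2$.

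Two problems remained. Their Mechanism 2 shows that 2-dictatorship can fail without translation invariance, so neither the characterization nor the lower bounds covered general mechanisms. They also asked whether the other agents can influence the lottery between the two dictators, a question tied to the gap for social cost. We solve both problems.

### 1.1 Our Results

Our main theorem assumes no invariance or continuity of the mechanism and no smoothness of the norm.

**Theorem 1.** *Let $f$ be unanimous and group-strategyproof. There are an agent $\ell$ and a map $\pi$ from locations to the other agents such that, for every profile $\mathbf x$, the lottery $f(\mathbf x)$ lies on the segment between $a=x_\ell$ and $b=x_{\pi(a)}$, and its centroid is a function of $(a,b)$.*

We call $\ell$ the *leader*, $\pi(x_\ell)$ her *partner*, and the remaining agents *outsiders*. The space splits into open regions, one for each possible partner, and a closed set on which the leader dictates. Every such splitting occurs (Mechanism 1). Under translation invariance the closed set is empty or everything, which recovers the 2-dictatorship theorem. The word "centroid" cannot be replaced by "distribution", even under translation invariance (Mechanism 2).

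The next theorem supplies the converse.

**Theorem 2 (informal).** *The possible partner maps and centroids are exactly the solutions of three explicit inequalities. A mechanism with such a partner map and centroid is group-strategyproof if and only if its lotteries are sufficiently spread out and the outsiders alone cannot profitably change the lottery.*

The centroid determines the approximation ratio for social cost. Write it as $a+w(a,b)(b-a)$.

**Theorem 3.** *Let $f$ be unanimous and group-strategyproof, and put*
$$\omega=\sup_{a\ne b}\max\{w(a,b),\,1-w(a,b)\}.$$
*The ratio of $f$ for social cost is exactly $1+(n-2)\omega$. If $n\ge3$, its ratio for maximum cost is exactly $2$. Hence the optimal ratios over all group-strategyproof mechanisms are $n/2$ and, for $n\geq 3$, $2$.*

| Objective | Tang, Yu and Zhao (translation-invariant mechanisms) | This paper (all mechanisms) |
|---|---|---|
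| maximum cost, $n\ge3$ | $2$ | $2$ |
| social cost, $n\ge2$ | between $n/2-1$ and $n/2$ | $n/2$ |

*Table 1. Optimal ratios of randomized group-strategyproof mechanisms.*

We also show that no unanimous group-strategyproof mechanism is anonymous when $n\ge3$ (Corollary 3.12). Strict convexity is exactly the hypothesis that Theorem 1 needs: the theorem fails for every other norm (Proposition 5.1).

### 1.2 Our Techniques

We use three tools of Tang, Yu and Zhao: cost continuity, the uncompromising property, and the reduction of outputs to points and segments. We reprove them in Lemmas 2.5 and 3.1.

#### 1.2.1 Control Sets

For each coalition we consider the closed set of points that it can enforce against a united opposition. This is a local form of the decisive coalitions of Arrovian social choice (see Kirman and Sondermann [1972]). The key fact is Lemma 3.3: if one coalition controls a segment and another controls one of its endpoints, then their intersection controls that endpoint. So wherever control passes from one pair of agents to another, a single agent is in control. That agent is the leader.

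#### 1.2.2 Shrinking an Edge

With three agents, we show that every point is controlled by a pair. Starting from an output on one edge of a small triangle, we move the two ends of that edge toward each other. If a step by either one would throw the output off the edge, then after both steps they would gain by stepping back together. The device of comparing two single moves with the joint move comes from Lemma 4.4 of Tang, Yu and Zhao. We apply it with the third agent held fixed, which keeps the argument local.

#### 1.2.3 A Distant Outsider

A very distant agent cares almost only about a linear function of the centroid. If she could move the centroid, she could trade with the partner: she shifts weight toward the partner, and the partner shifts her report toward the distant agent. By strict convexity, some size of this trade benefits both.

## 2 Preliminaries

Let $N=\{1,\dots,n\}$ with $n\ge2$. Let $V$ be a separable real Banach space of dimension at least $2$, for instance $\mathbb R^d$ with $d\ge2$. The norm is *strictly convex*: distinct unit vectors satisfy $\|e+e'\|<2$. Equivalently, $\|u+v\|=\|u\|+\|v\|$ holds only when one of $u,v$ is a nonnegative multiple of the other. We write $[a,b]$ for the segment between $a$ and $b$.

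A *lottery* is a Borel probability measure on $V$, and we identify a point with its point mass. A lottery *lies on* a set if it gives that set probability one. The cost of a lottery $P$ to an agent at $y$ is $c(y,P)=\mathbb E_{Y\sim P}\|y-Y\|$. When this is finite, it is 1-Lipschitz in $y$, and $P$ has a *centroid* $\mathbb E_{Y\sim P}Y$. A *mechanism* $f$ maps each profile $\mathbf x\in V^n$ to a lottery.

**Definition 2.1 (Group-strategyproofness, unanimity).** A mechanism $f$ is *group-strategyproof* if there are no profile $\mathbf x$, nonempty $S\subseteq N$ and reports $\mathbf x'_S$ with
$$c\big(x_i,f(\mathbf x'_S,\mathbf x_{-S})\big)<c\big(x_i,f(\mathbf x)\big)\qquad\text{for all }i\in S.$$
When this inequality holds for $i$, we say that $i$ *gains*. The mechanism is *unanimous* if $f(y,\dots,y)=y$ for all $y$.

Under these two properties all costs are finite, since otherwise everyone would gain by reporting a common point.

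**Definition 2.2 (Scheme).** A *scheme* consists of an agent $\ell$, a map $\pi:V\to N\setminus\{\ell\}$ and a map $w:V\times V\to[0,1]$. A mechanism *follows* the scheme if for every $\mathbf x$, with $a=x_\ell$ and $b=x_{\pi(a)}$, the output lies on $[a,b]$ and has centroid $a+w(a,b)(b-a)$. The *endpoint mechanism* of the scheme returns $b$ with probability $w(a,b)$ and $a$ otherwise.

**Definition 2.3 (Admissibility).** A scheme is *admissible* if for all $a,a',b,b'\in V$:

- **(A1)** $\big(w(a,b')-w(a,b)\big)\|a-b\|\le w(a,b')\,\|b-b'\|$;
- **(A2)** if $\pi(a)=\pi(a')$, then $\big(w(a,b)-w(a',b)\big)\|a-b\|\le\big(1-w(a',b)\big)\|a-a'\|$;
- **(A3)** if $\pi(a)\ne\pi(a')$, then $w(a,b)\|a-b\|\le\|a-a'\|$.

The two objectives are
$$\mathsf{sc}(P,\mathbf x)=\sum_i c(x_i,P),\qquad \mathsf{mc}(P,\mathbf x)=\mathbb E_{Y\sim P}\max_i\|x_i-Y\|.$$
The *ratio* of $f$ for an objective is the least $\rho$ such that, at every profile, the value of the output is at most $\rho$ times the value of every point. A mechanism with a finite ratio is unanimous.

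**Lemma 2.4.** *Let $P$ be a lottery with finite costs and centroid $m$.*

*(a) $c(y,P)\ge\|y-m\|$, and equality implies that $P$ lies on a closed ray starting at $y$.*

*(b) $c(a,P)+c(b,P)\ge\|a-b\|$, with equality if and only if $P$ lies on $[a,b]$. If $P$ does not lie on $[a,b]$, then some $y\in[a,b]$ has $\|a-y\|<c(a,P)$ and $\|b-y\|<c(b,P)$.*

*(c) If $P$ lies on $[a,b]$ and $m=a+t(b-a)$ with $t\in[0,1]$, then $c(a,P)=t\|a-b\|$ and $c(b,P)=(1-t)\|a-b\|$. Moreover, $c(y,P)\le(1-t)\|y-a\|+t\|y-b\|$ for all $y$.*

*Proof.* (a) The inequality is Jensen's. Suppose equality holds. If $m=y$, then $P=y$. Otherwise choose a norm-one functional $\phi$ with $\phi(m-y)=\|m-y\|$. Then $\phi(Y-y)=\|Y-y\|$ almost surely, so the triangle inequality for $Y-y$ and $m-y$ is tight. Hence $Y-y$ is a nonnegative multiple of $m-y$.

(b) The first claim follows from the triangle inequality and strict convexity. If $P$ does not lie on $[a,b]$, both costs are positive and their sum exceeds $\|a-b\|$. Let $y$ divide $[a,b]$ in the ratio $c(a,P):c(b,P)$.

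(c) Along $[a,b]$, the distances to $a$ and to $b$ are affine, and the distance to $y$ is convex. ∎

**Lemma 2.5 (Cost continuity and the uncompromising property).** *Let $f$ be unanimous and group-strategyproof.*

*(a) Fix a nonempty $S$ and $\mathbf x_{-S}$. Let $\mu(y)$ be the cost of the members of $S$ when they are all at $y$ and report truthfully. Then $\mu(y)=\min_{\mathbf x'_S}c\big(y,f(\mathbf x'_S,\mathbf x_{-S})\big)$, and $\mu$ is 1-Lipschitz.*

*(b) If the output is a point $z$, it remains $z$ when any set of agents change their reports to $z$.*

*Proof.* The formula is group-strategyproofness for $S$, and a minimum of 1-Lipschitz functions is 1-Lipschitz. In (b), the formula gives $\mu(z)=0$. ∎

## 3 The Leader and Her Partner

Throughout this section, $f$ is unanimous and group-strategyproof.

### 3.1 Output Space Reduction

All agents together can obtain any point, so no point is strictly better than the output for everyone. This gives the following lemma, which is Lemma 4.1 of Tang, Yu and Zhao.

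**Lemma 3.1.** *Every output $f(\mathbf x)$ is a point or lies on $[x_i,x_k]$ for some agents $i,k$.*

*Proof.* Suppose $P=f(\mathbf x)$ is not a point, and let $m$ be its centroid. Let $T$ be the set of agents with $c(x_i,P)=\|x_i-m\|$. All other agents strictly prefer $m$ to $P$, so $T\neq\varnothing$.

For $i\in T$, the lottery lies on a ray from $x_i$. Since $P$ is not a point, all these rays lie in one line, and $x_i\ne m$. If two rays point in opposite directions, $P$ lies between their origins. Otherwise, moving $m$ slightly along the line toward the agents of $T$ gives a point that everyone strictly prefers. ∎

### 3.2 Control Sets

Let $g_S(z,b)$ be the output when the members of $S$ report $z$ and everyone else reports $b$. It lies on $[z,b]$ by Lemma 2.4(b). Define the *control set*
$$D_S=\{z\in V:\ g_S(z,b)=z\text{ for all }b\in V\}.$$
Thus $D_N=V$ and $D_\varnothing=\varnothing$. We abbreviate $D_{\{i\}}$ to $D_i$ and $D_{\{i,j\}}$ to $D_{ij}$.

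**Lemma 3.2.**

*(a) $D_S$ is closed, and $S\subseteq T$ implies $D_S\subseteq D_T$.*

*(b) If $S\cap T=\varnothing$, $z\in D_S$ and $z'\in D_T$, then $z=z'$.*

*(c) Suppose that $f(\mathbf x)=z$, that $x_i=z$ for all $i\in S$, and that some $y$ satisfies $\|x_i-y\|<\|x_i-z\|$ for all $i\notin S$. Then $z\in D_S$.*

*Proof.* (a) For each $b$, the function $z\mapsto c(z,g_S(z,b))$ is continuous by Lemma 2.5(a). Monotonicity follows from Lemma 2.5(b).

(b) We have $z'\in D_{N\setminus S}$, so $g_S(z,z')$ equals both $z$ and $z'$.

(c) We may assume $S\ne N$, so $y\ne z$. By convexity, every agent outside $S$ strictly prefers each point of $[z,y]\setminus\{z\}$ to $z$. These agents could all report $y$, so $g_S(z,y)=z$.

Hence $W=\{b\ne z:g_S(z,b)=z\}$ is nonempty. For $b\in W$, the same argument shows that $W$ contains every $b'$ with $\|b-b'\|<\|b-z\|$, so $W$ is open. A point $b\neq z$ belongs to $W$ exactly when $c(b,g_S(z,b))=\|b-z\|$, so $W$ is closed in $V\setminus\{z\}$ by Lemma 2.5(a). Since $\dim V\ge2$, the set $V\setminus\{z\}$ is connected, and therefore equals $W$. ∎

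**Lemma 3.3 (Intersection).** *If $[z,a]\subseteq D_S$ for some $a\ne z$, and $z\in D_T$, then $z\in D_{S\cap T}$.*

*Proof.* Put $C=S\cap T$, $A=S\setminus T$ and $B=N\setminus S$. If $A$ or $B$ is empty, then $C$ equals $S$ or $T$, and we are done.

Let $L$ be the line through $z$ and $a$. Choose $b\notin L$ whose unique nearest point on $L$ is $z$. Such a point exists: any point off $L$ has a unique nearest point on $L$ by strict convexity, and we can translate it parallel to $L$.

Place $C$ at $z$, $A$ at $a$ and $B$ at $b$, and let $P$ be the output. The coalition $S=C\cup A$ can obtain any point of $[z,a]$, so $P$ lies on $[z,a]$ by Lemma 2.4(b). Since $T\subseteq C\cup B$, the coalition $B$ can obtain $z$ by reporting it. Thus $c(b,P)\le\|b-z\|$, and the choice of $b$ forces $P=z$.

Finally, $z\notin[a,b]$, so Lemma 2.4(b) gives a point strictly closer than $z$ to both $a$ and $b$. Lemma 3.2(c) now gives $z\in D_C$. ∎

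### 3.3 Base Case

**Lemma 3.4.** *If $n=3$, then $D_{12}\cup D_{13}\cup D_{23}=V$.*

*Proof.* Suppose the complement $W$ of this union is nonempty. It is open. So we can choose non-collinear points $x_1,x_2,x_3$, spanning a triangle $\Delta$ of diameter $\delta$, such that every point within distance $\delta$ of $\Delta$ is in $W$.

*Step 1: if the reports lie in $\Delta$ and are not all equal, the output is not a point.* Suppose it is a point $z$. Then $z$ is within $\delta$ of some agent, since otherwise all three would gain by reporting $x_1$. Hence $z\in W$. Some agent $k$ is not at $z$. Move the other two agents to $z$, which leaves the output unchanged. Lemma 3.2(c), with $y$ the location of $k$, gives $z\in D_{N\setminus\{k\}}$, a contradiction.

By Lemma 3.1, after renaming the agents, $f(x_1,x_2,x_3)$ lies on $I=[x_1,x_2]$. For $p,q\in I$ put
$$h(p,q)=f(p,q,x_3),\qquad c_1(p,q)=c(p,h(p,q)),\qquad c_2(p,q)=c(q,h(p,q)),$$
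$$\sigma(p,q)=c_1(p,q)+c_2(p,q)-\|p-q\|.$$
Then $\sigma\ge0$ and $\sigma(x_1,x_2)=0$. By Lemma 2.5(a), $c_1$ is 1-Lipschitz in $p$ and $c_2$ is 1-Lipschitz in $q$.

The function $p\mapsto c_1(p,p)$ is continuous by Lemma 2.5(a) for $S=\{1,2\}$, and positive by Step 1. Let $\eta>0$ be its minimum on $I$. Agents 1 and 2 could report $(p,q)$ when both are at $p$, or when both are at $q$. Hence
$$c_1(p,q)\ge\eta\quad\text{and}\quad c_2(p,q)\ge\eta\qquad(p,q\in I).\tag{1}$$

*Step 2: there is $\gamma>0$ such that $\sigma$ takes no value in $(0,\gamma)$.* Suppose $\sigma(p,q)>0$. By Step 1 and Lemma 3.1, $h(p,q)$ lies on $[r,x_3]$ for some $r\in\{p,q\}$. By (1) and Lemma 2.4(c), its centroid belongs to
$$K=\{m:\ m\in[r,x_3]\text{ and }\|m-r\|\ge\eta\text{ for some }r\in I\}.$$
This set is compact and disjoint from $I$. So $\|p-m\|+\|q-m\|-\|p-q\|$ has a positive minimum $\gamma$ over $(p,q,m)\in I\times I\times K$. By Lemma 2.4(a), $\sigma(p,q)\ge\gamma$.

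*Step 3: shrinking the edge.* Divide $I$ by equally spaced points $p_0=x_1,\dots,p_M=x_2$, with spacing $\varepsilon<\gamma/4$. Choose $i\le k$ with $\sigma(p_i,p_k)=0$ and $k-i$ minimal. By (1), $i<k$. Put
$$p=p_i,\qquad p'=p_{i+1},\qquad q=p_k,\qquad q'=p_{k-1}.$$
By minimality and Step 2, both $\sigma(p',q)$ and $\sigma(p,q')$ are at least $\gamma$. Therefore
$$\begin{aligned}
c_2(p',q')&\ge c_2(p',q)-\varepsilon\\
&\ge\gamma+\|p'-q\|-c_1(p',q)-\varepsilon\\
&\ge\gamma+\|p-q\|-c_1(p,q)-3\varepsilon\\
&=c_2(p,q)+\gamma-3\varepsilon\\
&>c_2(p,q)+\varepsilon\ \ge\ c(q',h(p,q)).
\end{aligned}$$
Symmetrically, $c_1(p',q')>c(p',h(p,q))$. So agents 1 and 2, located at $p'$ and $q'$, both gain by reporting $p$ and $q$. This is a contradiction. ∎

### 3.4 Scale Reduction

We return to general $n$. Let $\mathcal K$ be the family of two-element sets $K\subseteq N$ for which $D_K$ has nonempty interior.

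**Lemma 3.5.** *The interiors of the sets $D_K$, $K\in\mathcal K$, have a dense union. Consequently the sets $D_K$, $K\in\mathcal K$, cover $V$.*

*Proof.* The boundary of a closed set is nowhere dense, so the points lying on the boundary of no $D_S$ form a dense set. Let $z$ be such a point. Whenever $z\in D_S$, it is an interior point of $D_S$. By Lemma 3.3, the family $\{S:z\in D_S\}$ is closed under intersection, so it has a least member $S_0$.

Suppose $|S_0|\ge3$. Partition $N$ into three blocks, each meeting $S_0$. Requiring each block to report a single point gives a unanimous, group-strategyproof mechanism with three agents. By Lemma 3.4, $z\in D_S$ for a union $S$ of two blocks. But $S_0\not\subseteq S$, a contradiction.

So $S_0$ is contained in a pair $K$, and $z$ is interior to $D_K$. The second claim follows because a finite union of closed sets is closed. ∎

**Lemma 3.6.** *There is an agent $\ell$ such that the sets $D_{\ell j}$, $j\ne\ell$, cover $V$, and $D_{\ell j}\cap D_{\ell k}=D_\ell$ for all distinct $j,k\ne\ell$.*

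*Proof.* We first prove the following statement.

$(*)$ *Let $K\in\mathcal K$, let $a$ be interior to $D_K$, and suppose $[a,b]\not\subseteq D_K$. Then $[a,b]$ meets $D_{K\cap K'}$ for some $K'\in\mathcal K\setminus\{K\}$.*

Let $[a,z]$ be the longest initial part of $[a,b]$ contained in $D_K$. Then $z\ne a$, and $z$ is a limit of points outside $D_K$. By Lemma 3.5 and closedness, $z\in D_{K'}$ for another $K'\in\mathcal K$. Lemma 3.3 gives $(*)$.

Next we find an agent $\ell$ belonging to every member of $\mathcal K$. This is trivial if $|\mathcal K|=1$. Otherwise there are distinct $K,K'\in\mathcal K$ with $D_{K\cap K'}\ne\varnothing$. This follows from $(*)$ if $D_K\ne V$ for some $K\in\mathcal K$, and directly from Lemma 3.3 if not. Since $D_\varnothing=\varnothing$, the intersection $K\cap K'$ is a single agent $\ell$. By Lemma 3.2(b), the control set of a coalition without $\ell$ has at most one point. So every member of $\mathcal K$ contains $\ell$, and the covering claim follows from Lemma 3.5.

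Finally, let $z\in D_{\ell j}\cap D_{\ell k}$. Arbitrarily close to $z$ there is a point $a\ne z$ interior to some $D_K$ with $K\in\mathcal K$. If $[a,z]\subseteq D_K$, apply Lemma 3.3 to $K$ and one of $\{\ell,j\},\{\ell,k\}$ that differs from $K$. This gives $z\in D_\ell$. Otherwise $[a,z]$ meets $D_\ell$ by $(*)$. As $D_\ell$ is closed, we conclude that $z\in D_\ell$. The reverse inclusion is monotonicity. ∎

Fix this leader $\ell$, and put
$$D=D_\ell,\qquad U_j=D_{\ell j}\setminus D\quad(j\ne\ell).$$
The sets $U_j$ partition $V\setminus D$. Each is open, because its complement is the union of $D$ and the other sets $D_{\ell k}$. Hence
$$\text{every convex set disjoint from }D\text{ is contained in a single }U_j.\tag{2}$$
Define $\pi(a)=j$ for $a\in U_j$, and define $\pi$ arbitrarily on $D$.

### 3.5 The Support

Control was defined against opponents who all report the same point. We now let them report different points.

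**Lemma 3.7.** *Let $z\in D_S$, and let $x_i=z$ for all $i\in S$. Then $f(\mathbf x)$ has centroid $z$. If $f(\mathbf x)\ne z$, then $f(\mathbf x)$ and $z$ lie on a segment $[x_i,x_k]$ with $i,k\notin S$ and $x_i\ne x_k$.*

*Proof.* We may assume $S\ne N$. Let $P=f(\mathbf x)$ have centroid $m$. If the agents outside $S$ were all at $b$, they could report $\mathbf x_{-S}$. So $c(b,P)\ge\|b-z\|$ for every $b$. If $P$ is a point, taking $b=m$ gives $P=z$.

Otherwise $P$ lies on some $[x_i,x_k]$, and $m$ is strictly between the two ends. Taking $b=x_i$ and $b=x_k$ gives
$$\|x_i-m\|\ge\|x_i-z\|,\qquad\|x_k-m\|\ge\|x_k-z\|.$$
The left sides add up to $\|x_i-x_k\|$. So both inequalities are equalities and $z\in[x_i,x_k]$, which gives $z=m$. Since $x_i,x_k\ne z$, neither agent is in $S$. ∎

For the next two lemmas, fix $\mathbf x_{-\ell}$. Let $\mathcal L$ be the finite set of lines through two distinct points of $\mathbf x_{-\ell}$. Call a point *generic* if it is on none of these lines. Generic points are dense, and by Lemma 3.7,
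$$\text{if }y\in U_j\text{ is generic, then }\ell\text{ and }j\text{ obtain }y\text{ by both reporting it.}\tag{3}$$

**Lemma 3.8.** *If $z\in D$, then $f(z,\mathbf x_{-\ell})=z$.*

*Proof.* Let $\mu(y)=c(y,f(y,\mathbf x_{-\ell}))$, and suppose that $E=\{z\in D:\mu(z)>0\}$ is nonempty. By Lemma 3.7, every point of $E$ is on a line of $\mathcal L$. If possible, choose $z\in E$ on exactly one of these lines. Otherwise $E$ consists of crossing points, so it is finite, and we choose any $z\in E$.

The lottery $P=f(z,\mathbf x_{-\ell})$ is not a point, has centroid $z$, and lies on a line $L\in\mathcal L$ through $z$. Let $B$ be an open ball about $z$ of radius less than $\mu(z)$. Since $\mu$ is 1-Lipschitz, $B\cap D\subseteq E$. By the choice of $z$, we can shrink $B$ so that $B\cap D\subseteq L$.

Take a closed hyperplane containing $L$, and let $H$ be the part of $B$ strictly on one side of it. Then $H$ is open, convex and disjoint from $D$. By (2), $H\subseteq U_j$ for some $j$.

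By (3), agents $\ell$ and $j$ can obtain any generic $y\in H$. The leader gains from this, because $\|z-y\|<\mu(z)$. So $j$ does not gain:
$$\|x_j-y\|\ge c(x_j,P).\tag{4}$$
By continuity, (4) holds on the closure of $H$, which contains $B\cap L$.

For $y=z$, (4) and Lemma 2.4(a) show that $c(x_j,P)=\|x_j-z\|$ and that $P$ lies on a ray from $x_j$. As $P$ is not a point, $x_j\in L\setminus\{z\}$. Moving $y$ slightly from $z$ toward $x_j$ now violates (4). ∎

**Lemma 3.9.** *Let $a=x_\ell$. Then $c(a,f(\mathbf x))\le\operatorname{dist}(a,D)$, and $f(\mathbf x)$ lies on $[a,x_{\pi(a)}]$.*

*Proof.* Put $P=f(\mathbf x)$ and $r=\operatorname{dist}(a,D)$, with $r=\infty$ if $D$ is empty. By Lemma 3.8 the leader can obtain every point of $D$, so $c(a,P)\le r$. This also settles the case $a\in D$.

Let $a\in U_j$. By (2), the open ball of radius $r$ about $a$ is contained in $U_j$. Suppose $P$ does not lie on $[a,x_j]$. By Lemma 2.4(b), the open set
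$$\{y:\ \|a-y\|<c(a,P),\ \ \|x_j-y\|<c(x_j,P)\}$$
is nonempty. It is contained in that ball and contains a generic point. By (3), both $\ell$ and $j$ gain by reporting this point. ∎

### 3.6 The Centroid

**Lemma 3.10.** *Let $a\in U_j$. Among profiles with $x_\ell=a$, the centroid of the output depends only on $x_j$.*

*Proof.* It suffices to show that a single outsider $k$ cannot change the centroid. Take $a$ as the origin, and fix all reports except those of $j$ and $k$. If $j$ reports $0$, the output is $0$. If $j$ reports $b\ne0$ and $k$ reports $y$, write the centroid as $t(b,y)\,b$, where $t(b,y)\in[0,1]$. Fix $b\ne0$ and put $\beta=\|b\|$.

*Step 1: sending $k$ far away.* Let $\Pi$ be a two-dimensional subspace containing $b$. The norm restricted to $\Pi$ is convex and homogeneous, so it is differentiable at a dense set of unit vectors. Choose such a unit vector $v$, not parallel to $b$, with $\|v+b/\beta\|<1$. Let $\psi$ be the derivative at $v$. Then $\psi(v)=1$, and $\psi(u)\le\|u\|$ for all $u\in\Pi$.

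Put $\alpha=-\psi(b)$. Then
$$0<\alpha<\beta.$$
The first inequality follows from $\psi(v+b/\beta)<1$. The second follows from $1+\alpha=\psi(v-b)\le\|v-b\|<1+\beta$, which uses strict convexity.

As $R\to\infty$, we have $\|Rv-u\|=R-\psi(u)+o(1)$, uniformly for $u$ in bounded subsets of $\Pi$. So for lotteries $P$ on a fixed bounded subset of $\Pi$, with centroid $m$, we have uniformly
$$c(Rv,P)=R-\psi(m)+o(1).\tag{5}$$

Let $R\to\infty$ along a sequence on which $t(b,Rv)$ converges, say to $\tau$. With $j$ at $b$ and $k$ at $Rv$, the truthful costs are
$$\beta-\tau\beta+o(1)\ \text{ for }j,\qquad R+\tau\alpha+o(1)\ \text{ for }k.\tag{6}$$
By reporting $y$, agent $k$ would pay $R+t(b,y)\alpha+o(1)$. Hence $t(b,y)\ge\tau$ for all $y$.

It remains to exclude strict inequality. Suppose $t(b,y)>\tau$ for some $y$, which we now fix.

*Step 2: $t(b',y)>0$ for all $b'\ne0$.* The truthful cost of $j$ at $b'$ is $(1-t(b',y))\|b'\|$. So $t(\cdot,y)$ is continuous on $V\setminus\{0\}$, and its zero set is closed there.

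The zero set is also open. Indeed, let $t(b',y)=0$ and $\|b''-b'\|<\|b'\|$. If $t(b'',y)>0$, then by Lemma 2.4(c), agent $j$ at $b'$ gains by reporting $b''$. Since $V\setminus\{0\}$ is connected and $t(b,y)>0$, the zero set is empty.

*Step 3: the trade.* For $s\ge0$, put $T(s)=t(b+sv,y)$. As $b+sv\ne0$, the function $T$ is continuous and positive, and $T(0)>\tau$.

Let $j$, located at $b$, report $b+sv$, and let $k$, located at $Rv$, report $y$. By Lemma 2.4(c), $j$ pays at most $\beta-T(s)(\beta-s)$. By (5), $k$ pays $R+T(s)(\alpha-s)+o(1)$. Comparing with (6), both gain for large $R$ if
$$T(s)(\beta-s)>\tau\beta\qquad\text{and}\qquad T(s)(\alpha-s)<\tau\alpha.\tag{7}$$

The function $T(s)(\alpha-s)$ exceeds $\tau\alpha$ at $s=0$ and is negative for $s>\alpha$. Let $s^*\in(0,\alpha]$ be the largest $s$ at which it equals $\tau\alpha$. Then $T(s^*)>\tau$. For $\tau>0$ this holds because $\alpha-s^*<\alpha$, and for $\tau=0$ it holds by Step 2. Therefore
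$$T(s^*)(\beta-s^*)=\tau\alpha+T(s^*)(\beta-\alpha)>\tau\beta.$$
Every $s$ slightly larger than $s^*$ satisfies (7), contradicting group-strategyproofness. ∎

**Proof of Theorem 1.** Take $\ell$ and $\pi$ from Section 3.4. Lemma 3.9 gives the support. The centroid is determined by $(a,b)$, by Lemma 3.8 if $a\in D$ and by Lemma 3.10 otherwise. Thus $f$ follows a scheme $(\ell,\pi,w)$, where we set $w(a,b)=0$ if $a\in D$ or $a=b$. ∎

**Corollary 3.11.** *If $f$ is not 2-dictatorial, then $\varnothing\ne D\ne V$. In particular, $f$ is not translation-invariant.*

*Proof.* If $D=\varnothing$, then $\pi$ is constant by (2). If $D=V$, the leader is a dictator. For a mechanism that commutes with translations, $D$ is invariant under all translations, so one of these two cases holds. ∎

**Corollary 3.12.** *For $n\ge3$, no unanimous, group-strategyproof mechanism is anonymous, that is, invariant under permuting the reports.*

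*Proof.* Take a profile containing three non-collinear points. For any two of them, we can permute the reports so that the leader reports the first and her partner the second. The output of an anonymous mechanism would therefore lie on all three sides of a triangle, which is impossible. ∎

## 4 Characterization and Approximation

### 4.1 The Converse

**Theorem 2.** *A mechanism $f$ is unanimous and group-strategyproof if and only if it follows an admissible scheme $(\ell,\pi,w)$ and the following two conditions hold at every profile $\mathbf x$, where $a=x_\ell$ and $b=x_{\pi(a)}$.*

- **(C1)** *For every $y$, we have $c(y,f(\mathbf x))\ge(1-w(a,y))\|a-y\|$. For every $y$ with $\pi(y)=\pi(a)$, we also have $c(y,f(\mathbf x))\ge w(y,b)\|y-b\|$.*
- **(C2)** *No coalition of outsiders has a deviation from which all its members gain.*

*Moreover, the endpoint mechanism of every admissible scheme is unanimous and group-strategyproof.*

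*Proof. Necessity.* Use the scheme from the proof of Theorem 1. By Lemma 2.4(c), the first inequality of (C1) says that a partner at $y$ does not gain by reporting $b$. The second says that a leader at $y$ does not gain by reporting $a$. Condition (C2) is immediate.

Apply the first inequality with reports $(a,b')$ and $y=b$, and bound its left side by Lemma 2.4(c). This gives (A1). The second inequality, with reports $(a',b)$ and $y=a$, gives (A2) in the same way. If $\pi(a)\ne\pi(a')$, then $[a,a']$ meets $D$ by (2), and Lemma 3.9 gives (A3).

*Sufficiency.* A mechanism that follows a scheme is unanimous. Let a coalition $S$ change the true profile $\mathbf x$ to $\mathbf x'$. Put $j=\pi(a)$, $a'=x'_\ell$ and $b'=x'_{\pi(a')}$. There are four cases.

1. *$S$ contains neither $\ell$ nor $j$.* Then (C2) applies.

2. *$S$ contains both.* Their truthful costs add up to $\|a-b\|$, which is the least possible sum. So they cannot both gain.

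3. *$S$ contains $j$ but not $\ell$.* Then $a'=a$. The first inequality of (C1) at $\mathbf x'$, with $y=b$, shows that $j$ does not gain.

4. *$S$ contains $\ell$ but not $j$.* If $\pi(a')=j$, then $b'=b$. The second inequality of (C1) at $\mathbf x'$, with $y=a$, shows that $\ell$ does not gain.

   Otherwise put $\rho=w(a,b)\|a-b\|$ and $\rho'=w(a',b')\|a'-b'\|$. By (A3), both are at most $\|a-a'\|$, and $\pi$ is constant on each of the open balls of radii $\rho$ and $\rho'$ about $a$ and $a'$. These balls are therefore disjoint, so $\rho+\rho'\le\|a-a'\|$. Hence
   $$c(a,f(\mathbf x'))\ge\|a-a'\|-c(a',f(\mathbf x'))=\|a-a'\|-\rho'\ge\rho=c(a,f(\mathbf x)),$$
   and again $\ell$ does not gain.

For the endpoint mechanism, the upper bound in Lemma 2.4(c) is an equality, so (C1) is a restatement of (A1) and (A2). The outsiders have no influence, so (C2) holds. ∎

Two examples show that Theorem 1 cannot be strengthened in either of the obvious ways. Both are verified in Appendix A. The first adapts Mechanism 2 of Tang, Yu and Zhao from two half-spaces to arbitrary regions. It shows that all $n-1$ other agents can serve as partners.

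**Mechanism 1.** *Fix $\ell$ and pairwise disjoint open sets $U_j$, $j\ne\ell$, whose union has a nonempty complement $D$. Let $a=x_\ell$. If $a\in D$, return $a$. If $a\in U_j$, return $x_j$ with probability*
$$\tfrac13\min\{1,\ \operatorname{dist}(a,D)/\|a-x_j\|\}$$
*and $a$ otherwise. (If $x_j=a$, return $a$.)*

The second is translation-invariant and 2-dictatorial, yet the outsiders decide its distribution by a vote.

**Mechanism 2.** *Let $n\ge3$, $a=x_1$ and $b=x_2$. Let $P$ give the points $a,\ (2a+b)/3,\ b$ the probabilities $\frac14,\frac38,\frac38$. Let $Q$ give the points $a,\ (a+2b)/3,\ b$ the probabilities $\frac38,\frac38,\frac14$. Return $P$ if $c(x_k,P)<c(x_k,Q)$ for more than half of the agents $k\ge3$, and return $Q$ otherwise.*

### 4.2 Approximation Bounds

**Proof of Theorem 3.** Place the leader at $a$ and her partner at $b\ne a$, and write $w=w(a,b)$. Put the outsiders either all at $a$ or all at $b$. By Theorem 1, the centroid is the same in both profiles. The two social costs are therefore
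$$\big(1+(n-2)w\big)\|a-b\|\qquad\text{and}\qquad\big(1+(n-2)(1-w)\big)\|a-b\|.$$
The optimum is $\|a-b\|$ in both, so the ratio is at least $1+(n-2)\omega$.

For the upper bound, take any profile and any point $y$. The triangle inequality gives
$$\mathsf{sc}(x_i,\mathbf x)\le\mathsf{sc}(y,\mathbf x)+(n-2)\|x_i-y\|\qquad(i\in N).$$
Let $a,b$ be the reports of the leader and her partner. Put $t=w(a,b)$ if $a\ne b$, and $t=1/2$ otherwise. By Lemma 2.4(c),
$$\begin{aligned}
\mathsf{sc}(f(\mathbf x),\mathbf x)&\le(1-t)\,\mathsf{sc}(a,\mathbf x)+t\,\mathsf{sc}(b,\mathbf x)\\
&\le\mathsf{sc}(y,\mathbf x)+(n-2)\,\omega\,\big(\|a-y\|+\|b-y\|\big)\\
&\le\big(1+(n-2)\omega\big)\,\mathsf{sc}(y,\mathbf x).
\end{aligned}$$

For maximum cost, every point of $[a,b]$ is within $\mathsf{mc}(y,\mathbf x)$ of $y$, so the ratio is at most $2$. If $n\ge3$, place the leader and her partner at $a$, and the outsiders at $z\ne a$. The output is $a$, with maximum cost $\|a-z\|$. The midpoint achieves half of this.

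Finally, non-unanimous mechanisms have infinite ratios, and $\omega\ge1/2$ always. A scheme with constant $\pi$ and $w\equiv1/2$ is admissible, and its endpoint mechanism has $\omega=1/2$. ∎

The formula also identifies the optimal mechanisms.

**Corollary 4.1.** *Let $n\ge3$, and let $f$ be group-strategyproof. If its ratio for social cost is less than $n-1$, then $f$ is 2-dictatorial. The ratio equals $n/2$ if and only if $f$ is 2-dictatorial and its centroid is always the midpoint of the two dictators' reports.*

*Proof.* If $D\ne\varnothing$, then $\omega=1$. So a ratio below $n-1$ forces $D=\varnothing$, and $\pi$ is constant by (2). The ratio $n/2$ further forces $w(a,b)=1/2$ for all $a\ne b$. Conversely, a mechanism of the stated form follows a scheme with $w\equiv1/2$, and the computation above applies to any scheme that $f$ follows. ∎

## 5 Discussion and Open Problems

Neither hypothesis on the space can be removed. On the line, the median is group-strategyproof and minimizes the social cost. For strict convexity we have the following converse, proved in Appendix A.3.

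**Proposition 5.1.** *If the norm is not strictly convex, then for every $n\ge2$ there is a unanimous, translation-invariant, group-strategyproof mechanism with an output that lies on no line.*

The bound $n/2$ can also fail for such norms. In the $\ell_1$ plane, the coordinatewise lower median minimizes the social cost, and it is group-strategyproof, as Tang, Yu and Zhao suggested. To see this, consider the coordinate in which a coalition moves the output most. In that coordinate, the output moves directly away from some member. She loses the full displacement there and recovers at most as much in the other coordinate. Which other norms allow a ratio of $o(n)$? We do not know the answer for $\ell_1$ or $\ell_\infty$ in three dimensions.

Theorem 2 describes the possible partner maps and centroids explicitly, but it leaves (C2) as a condition. This condition concerns a separate voting problem, in which the outsiders choose among lotteries on a fixed segment with a fixed centroid. It is vacuous for $n=2$, and for $n=3$ it says that the outsider receives her favorite lottery from a menu. We have not classified these voting rules for larger $n$. By Theorem 3, they affect neither approximation ratio.

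## Appendix A. Proofs of Mechanisms

### A.1 Group-Strategyproofness of Mechanism 1

Let $\pi=j$ on $U_j$, and let $\pi$ be arbitrary on $D$. Put $r(a)=\operatorname{dist}(a,D)$. Mechanism 1 is the endpoint mechanism of a scheme with $w\le1/3$ and
$$u(a,b):=w(a,b)\|a-b\|=\tfrac13\min\{\|a-b\|,\,r(a)\}.$$
By Theorem 2, it suffices to check admissibility.

For (A1), note that $\|a-b\|-\|b-b'\|\le\min\{\|a-b\|,\|a-b'\|\}$. Hence
$$w(a,b')\big(\|a-b\|-\|b-b'\|\big)\le\tfrac13\min\{\|a-b\|,\,r(a)\}=u(a,b),$$
which rearranges to (A1).

For (A2), put $\delta=\|a-a'\|$ and $w'=w(a',b)$. The function $u(\cdot,b)$ is $\frac13$-Lipschitz, and $w'\le\frac13$. So
$$u(a,b)\le w'\|a'-b\|+\tfrac13\delta\le w'\|a-b\|+\big(w'+\tfrac13\big)\delta\le w'\|a-b\|+(1-w')\delta.$$

For (A3), if $\pi(a)\ne\pi(a')$, then $[a,a']$ meets $D$ by connectedness. So $u(a,b)\le r(a)\le\|a-a'\|$. ∎

### A.2 Group-Strategyproofness of Mechanism 2

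Let $M$ be any lottery with centroid $m=(a+b)/2$ and mass at least $1/4$ at each of $a$ and $b$. After removing mass $1/4$ from each, the remainder still has centroid $m$. So, in any norm,
$$c(y,M)\ge\tfrac14\|y-a\|+\tfrac14\|y-b\|+\tfrac12\|y-m\|\ge\tfrac12\max\{\|y-a\|,\|y-b\|\}.\tag{8}$$
The last step uses $2(y-m)=(y-a)+(y-b)$. The middle expression is the cost of the left–right–middle lottery of Procaccia and Tennenholtz.

Both $P$ and $Q$ are such lotteries. Thus Mechanism 2 follows the admissible scheme $\ell=1$, $\pi\equiv2$, $w\equiv1/2$, and (8) gives (C1).

For (C2), outsiders who strictly prefer $P$ are already counted for $P$, so they cannot raise its count. Outsiders who strictly prefer $Q$ are not counted, so they cannot lower it.

Both lotteries occur whenever $a\ne b$. An agent at $(2a+b)/3$ pays $\frac13\|a-b\|$ under $P$ and $\frac5{12}\|a-b\|$ under $Q$. At $(a+2b)/3$ these costs are reversed. ∎

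### A.3 Proof of Proposition 5.1

Choose distinct unit vectors $e,e'$ with $\|e+e'\|=2$. They are linearly independent. Put $a=x_1$ and $b=x_2$. If $b-a=e+e'$, return the uniform lottery on $a,\ a+e,\ a+e',\ b$, which lies on no line. Otherwise return $a$ or $b$ with probability $1/2$ each.

This mechanism is unanimous and translation-invariant. At every profile, agents 1 and 2 each have truthful cost $\|a-b\|/2$. They cannot both gain, by the triangle inequality. If a coalition contains exactly one of them, that agent does not gain, by (8). A coalition containing neither has no influence. ∎
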